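# Gluing propagators and determinants on graphs with one triangular matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contreras, Kandel, Mnev and Wernli proved gluing formulae for the propagator, the Dirichlet-to-Neumann operator and the determinant of $\Delta+m^2$ on a union of two graphs. We prove all three together, from the definitions, in a few lines. The extension operators of the two pieces make the kinetic operator triangular, and a symmetric triangular matrix is diagonal. The proof computes no Schur complement and uses no integral or path sum. The same argument proves the version for cobordisms.

## 1. The theorem

Graphs are finite and may have loops and multiple edges. Subgraphs need not be induced. A graph and its vertex set are denoted by the same letter, and $M[A,B]$ is the submatrix of $M$ with rows in $A$ and columns in $B$.

A matrix indexed by some of the vertices is **extended by zeros** when it is combined with or equated to a larger one. Inverses and determinants are taken before extension. The empty determinant is $1$.

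Fix $m>0$. The kinetic operator $K_Z=\Delta_Z+m^2$ of a graph $Z$ is the symmetric matrix with quadratic form

$$
\phi^TK_Z\phi=\sum_{\text{edges }uv}(\phi(u)-\phi(v))^2+m^2\sum_{\text{vertices }v}\phi(v)^2 .
$$

The propagator is $G_Z=K_Z^{-1}$. For a subgraph $Y\subset Z$, define as in [1, §3.2]:

- the Dirichlet kinetic operator $K_{Z,Y}=K_Z[Z\setminus Y,Z\setminus Y]$ and its inverse $G_{Z,Y}$;
- the Dirichlet-to-Neumann operator $\mathrm{DN}_{Y,Z}=(G_Z[Y,Y])^{-1}$;
- the extension operator $E_{Y,Z}=G_Z[Z,Y]\,\mathrm{DN}_{Y,Z}$.

All the matrices inverted here are positive definite. The rows of $E_{Y,Z}$ indexed by $Y$ form the identity matrix, in agreement with the convention of [1].

**Theorem** ([1, Theorem 3.8]). *Let $X=X'\cup_YX''$, so that $X'$ and $X''$ cover $X$ and share exactly the vertices and edges of $Y$. Then*

$$
\mathrm{DN}_{Y,X}=\mathrm{DN}_{Y,X'}+\mathrm{DN}_{Y,X''}-K_Y, \tag{1}
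$$

$$
G_X[X',X']=G_{X',Y}+E_{Y,X'}\,\mathrm{DN}_{Y,X}^{-1}\,E_{Y,X'}^T, \tag{2}
$$

$$
G_X[X',X'']=E_{Y,X'}\,\mathrm{DN}_{Y,X}^{-1}\,E_{Y,X''}^T, \tag{3}
$$

$$
\det K_X=\det K_{X',Y}\,\det K_{X'',Y}\,\det \mathrm{DN}_{Y,X}. \tag{4}
$$

*Formulae (2) and (3) also hold with $X'$ and $X''$ exchanged.*

## 2. Proof

Let $N$ be the right side of (1). Let $E$ be the $X\times Y$ matrix whose rows are those of $E_{Y,X'}$ on $X'$ and those of $E_{Y,X''}$ on $X''$. The two prescriptions agree on $Y$, where both give the identity.

Counting vertices and edges gives $K_X=K_{X'}+K_{X''}-K_Y$. Since $K_ZG_Z=I$, the definition of the extension operator gives $K_ZE_{Y,Z}=\mathrm{DN}_{Y,Z}$, with zero rows outside $Y$. Therefore

$$
K_XE=K_{X'}E_{Y,X'}+K_{X''}E_{Y,X''}-K_Y=N. \tag{5}
$$

Let $T$ be the identity matrix on $X$ with its $Y$-columns replaced by $E$. By (5), $K_XT$ is $K_X$ with its $Y$-columns replaced by $N$. No edge joins $X'\setminus Y$ to $X''\setminus Y$, so in the vertex order $X'\setminus Y,\ X''\setminus Y,\ Y$,

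$$
T=\begin{pmatrix}I&0&*\\0&I&*\\0&0&I\end{pmatrix},
\qquad
K_XT=\begin{pmatrix}K_{X',Y}&0&0\\0&K_{X'',Y}&0\\ *&*&N\end{pmatrix}.
$$

The product $T^T(K_XT)$ is thus block lower triangular, with the same diagonal blocks as $K_XT$. It is also symmetric. Hence

$$
T^TK_XT=\operatorname{diag}(K_{X',Y},\,K_{X'',Y},\,N). \tag{6}
$$

Since $\det T=1$, taking the determinant and the inverse of (6) gives

$$
\det K_X=\det K_{X',Y}\,\det K_{X'',Y}\,\det N, \tag{7}
$$

$$
G_X=T\operatorname{diag}(G_{X',Y},G_{X'',Y},N^{-1})\,T^T
=G_{X',Y}+G_{X'',Y}+EN^{-1}E^T. \tag{8}
$$

The $Y\times Y$ block of (8) reads $G_X[Y,Y]=N^{-1}$, which is (1). The $X'\times X'$ and $X'\times X''$ blocks of (8) are then (2) and (3), and (7) is (4). ∎

## 3. Previous proofs and what is new

The continuum analogues of the theorem are due to Burghelea, Friedlander and Kappeler [2] for determinants and to Carron [3] for Green's functions. Reshetikhin and Vertman [4] proved a discrete determinant formula by Gaussian integration. The paper [1] gives three proofs: by Gaussian integrals (§3.3.2), by Schur complements (§3.3.3), and by path sums (§5.5). The two shortest routes to the full theorem that I know are the following.

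**Elimination.** The Schur complement proof in [1], also used in [5, Appendix F], starts from the glued graph. It quotes the block inversion formula and Schur's determinant formula. In [1], that proof asserts in a footnote that $E_{Y,X}$ restricts to the extension operators of the pieces. It does not derive (1), which is obtained in the Gaussian proof.

The standard way to make it self-contained has four steps.

1. Write $K_Z=\left(\begin{smallmatrix}a&b\\ b^T&d\end{smallmatrix}\right)$ and verify its block factorization, with diagonal blocks $a$ and $d-b^Ta^{-1}b$.
2. Deduce the block inversion and determinant formulae.
3. Convert the definitions into the expressions $\mathrm{DN}_{Y,Z}=d-b^Ta^{-1}b$ and $E_{Y,Z}=\left(\begin{smallmatrix}-a^{-1}b\\ I\end{smallmatrix}\right)$, familiar from Kron reduction [6].
4. Expand these expressions for $Z=X$ and compare them with those for $X'$ and $X''$.

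**Potential theory.** Le Jan [7, §4.2] records the first-entrance decomposition, in our notation $G_X=G_{X,Y}+E_{Y,X}G_X[Y,X]$. He also gives a short separate proof of Jacobi's identity $\det G_X=\det G_{X,Y}\det G_X[Y,Y]$. These identities concern a single graph. To reach the theorem one symmetrizes the first, identifies $E_{Y,X}$ on each piece by uniqueness for the Dirichlet problem, and proves (1) by additivity.

**What is new.** The contribution is the derivation in §2. It starts from the pieces and makes no use of $E_{Y,X}$ or $\mathrm{DN}_{Y,X}$ until the conclusion is read off. This has three effects.

- Steps 1, 3 and 4 of the elimination proof are replaced by the single line (5) and an inspection of zero blocks. The starred blocks are never computed, and the expressions $a^{-1}b$ and $d-b^Ta^{-1}b$ never appear.
- The separate arguments of the potential-theoretic proof are replaced by the one identity (6). Uniqueness for the Dirichlet problem is not needed. The equality $E=E_{Y,X}$ is a by-product, since the $Y$-columns of (8) read $G_X[X,Y]=EN^{-1}$.
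- The two block-matrix identities quoted in [1] become consequences. They are (2) and (4) in the degenerate case $X''=Y$.

**What is classical.** Identity (6) is a block $LDL^T$ factorization, which elimination also produces. Piecewise harmonic functions are standard in domain decomposition [8], and the orthogonal splitting of the energy expressed by (6) is recalled in [7, §9]. The device "symmetric and triangular, hence diagonal" is the textbook way to pass from $LU$ to $LDL^T$ [9, §4.1]. I claim a shorter complete argument built from these elementary ideas, and no new matrix identity. The algebraic proofs were already short, so the saving is modest in absolute terms.

## 4. Gluing cobordisms

Theorem 3.11 of [1], stated there without proof, allows the pieces to have outer boundaries. It follows from the same argument. Nothing in this section is needed for §2.

Let $Y_1,Y_2$ be disjoint subgraphs of $X'$, let $Y_2,Y_3$ be disjoint subgraphs of $X''$, and let $X=X'\cup_{Y_2}X''$. Put

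$$
B'=Y_1\sqcup Y_2,\qquad B''=Y_2\sqcup Y_3,\qquad O=Y_1\sqcup Y_3,\qquad B=O\sqcup Y_2 .
$$

Define the $B\times B$ matrix

$$
N=\mathrm{DN}_{B',X'}+\mathrm{DN}_{B'',X''}-K_{Y_2}.
$$

Let $E$ be the $X\times B$ matrix whose rows are those of $E_{B',X'}$ on $X'$ and those of $E_{B'',X''}$ on $X''$, extended by zeros. The prescriptions agree on $Y_2$, and $E[B,B]=I$. We use the subscripts $2$ and $O$ for blocks indexed by $Y_2$ and $O$. For example, $E_2=E[X,Y_2]$ and $N_{2O}=N[Y_2,O]$.

**Proposition.** *We have $N=\mathrm{DN}_{B,X}$. In particular, the interface operator $\mathrm{DN}_{\mathrm{int}}=\mathrm{DN}_{B,X}[Y_2,Y_2]$ equals $N_{22}$. Moreover,*

$$
\det K_{X,O}=\det K_{X',B'}\,\det K_{X'',B''}\,\det N_{22}, \tag{9}
$$

$$
G_{X,O}=G_{X',B'}+G_{X'',B''}+E_2N_{22}^{-1}E_2^T, \tag{10}
$$

$$
\mathrm{DN}_{O,X}=N_{OO}-N_{O2}N_{22}^{-1}N_{2O}, \tag{11}
$$

$$
E_{O,X}=E_O-E_2N_{22}^{-1}N_{2O}. \tag{12}
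$$

Written out in blocks, (11), (12), (9) and (10) are parts (a), (b), (c) and (d) of [1, Theorem 3.11], respectively.

*Proof.* As in (5),

$$
K_XE=K_{X'}E_{B',X'}+K_{X''}E_{B'',X''}-K_{Y_2}=N.
$$

Let $T$ be the identity matrix with its $B$-columns replaced by $E$. In the order $X'\setminus B',\ X''\setminus B'',\ B$, the matrices $T$ and $K_XT$ have the triangular shapes displayed in §2. Hence

$$
T^TK_XT=\operatorname{diag}(K_{X',B'},\,K_{X'',B''},\,N).
$$

Inverting and taking the $B\times B$ block gives $N=\mathrm{DN}_{B,X}$.

Now put $U=X\setminus O$ and $T_0=T[U,U]$. Since $T[O,U]=0$, the $U\times U$ block of the last identity is

$$
T_0^TK_{X,O}T_0=\operatorname{diag}(K_{X',B'},\,K_{X'',B''},\,N_{22}).
$$

The matrix $T_0$ has determinant $1$, so $N_{22}$ is invertible. Taking the determinant and the inverse gives (9) and (10).

Finally, let $S$ and $F$ be the right sides of (11) and (12). From $K_XE=N$ we get $K_XF=S$, with zero rows outside $O$, because the rows indexed by $Y_2$ cancel. Multiplying by $G_X$ gives $F=G_X[X,O]\,S$. The rows of $F$ indexed by $O$ form the identity, so $I=G_X[O,O]\,S$. Thus $S=\mathrm{DN}_{O,X}$, and then $F=E_{O,X}$. ∎
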